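\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb, mathtools, enumerate, esint}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\ab}{\overline{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}

\title[Global gradient continuity for an arbitrary degeneracy law]{Global gradient continuity for singular/degenerate fully nonlinear elliptic equations with an arbitrary degeneracy law}
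\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove global $C^1$-regularity for the equation $\Phi(x,|Du|)F(D^2u)=f$ with $f\in L^{n,1}$ and with $C^{1,\mathrm{Dini}}$ domain and boundary data. The weight $\Phi$ may vanish or blow up at any rate as the gradient tends to zero. The modulus of continuity of $Du$ is explicit, and for weights with a power lower bound it gives sharp global $C^{1,\alpha}$-estimates in the optimal range of powers. We also treat weights that vanish below a positive threshold, and we solve the Dirichlet problem without a comparison principle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

We study the regularity up to the boundary of viscosity solutions to the Dirichlet problem
\begin{align}\label{me}
\left\{\begin{array}{rcll}
\Phi(x,|Du|)F(D^2u)&=&f(x)&\text{in }\Omega,\\
u&=&g&\text{on }\partial\Omega,
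\end{array}\right.
\end{align}
where $\Omega\subset\R^n$, $n\ge2$, is a bounded domain, $F$ is uniformly elliptic, and the weight $\Phi\ge0$ may be degenerate or singular at the critical points of $u$. We denote by $\ab\in(0,1]$ any exponent for which solutions of $F(D^2h)=0$ have interior $C^{1,\ab}$-estimates. Such an exponent always exists, and one can take $\ab=1$ if $F$ is convex or concave \cite{CC}.

For $\Phi=t^s$ with $s\geq0$ and bounded $f$, interior $C^{1,\alpha}$-regularity is due to Imbert and Silvestre \cite{IS}, and the sharp exponent was found in \cite{ART}. Estimates up to the boundary were obtained in \cite{BD,AS} for $C^2$-domains. Pointwise boundary estimates on $C^{1,\beta}$ and $C^{1,\mathrm{Dini}}$ domains are in \cite{LLW}; see \cite{DL} for $-1<s<0$. Baasandorj, Byun, Lee and Lee \cite{BBLL1,BBLL2} considered continuous weights with lower and upper growth indices $-1<i(\Phi)\le s(\Phi)$. By \cite[Theorem 1.1]{BBLL2}, if $\Omega$ is $C^{1,1}$, $g\in C^{1,\beta}$ and $f\in C(\Omega)\cap L^\infty(\Omega)$, then $u\in C^{1,\alpha}(\Ob)$ whenever
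\begin{align}\label{old}
\alpha<\ab,\qquad\alpha<\beta,\qquad\alpha\le\frac1{1+s(\Phi)+\max\{-i(\Phi),0\}}.
\end{align}

The theory has since been extended in two directions. The first concerns unbounded sources. For $\Phi=t^s$, and for operators that may also depend on $x$, Kim and Lee \cite{KL} proved sharp interior $C^{1,\alpha}$-estimates when $f\in L^p$ with $p>n$, and an interior log-Lipschitz estimate when $f$ is in the Lorentz space $L^{n,1}$. Wang, Yin and Zhuang \cite{WYZ}, who also describe related work of Pimentel, Santos and Teixeira, extended the $L^p$ result to the weights of \cite{BBLL1}, again in the interior. The second direction concerns weights $\Phi=\sigma(t)$ without a power lower bound. If $f$ is bounded and the inverse function $\sigma^{-1}$ is Dini continuous, then solutions are $C^1$ in the interior \cite{APPT}. Wang and Jiang \cite{WJ} proved the global counterpart for $C^2$-domains and $g\in C^{1,\beta}$, and asked whether $g\in C^{1,\mathrm{Dini}}$ is enough. For comparison, when $\Phi\equiv1$ the gradient is continuous as soon as $f\in L^{n,1}$ and the boundary and its data are $C^{1,\mathrm{Dini}}$ \cite{DKM,AB}.

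Our purpose is to show that this last statement holds for every degeneracy law. The assumptions (H1)--(H5) are listed in Section~\ref{prelim}. In brief, (H1) is uniform ellipticity, (H3) holds for every $f\in L^{n,1}(\Omega)$, and (H4) holds when $\Omega$ and $g$ are $C^{1,\mathrm{Dini}}$. Writing
\[
\Phi_*(I):=\inf\{\Phi(x,t):x\in\Omega,\ t\in I\},
\]
(H2) says that $\Phi_*(I)>0$ for compact $I\subset(0,\infty)$, and (H5) says that $\Phi$ decays no faster than $1/t$ as $t\to\infty$. In the following theorem $K$ is the potential of $f$ from (H3), while $W$, $G$ and $r_0$ are the Dini integral, the bound for $Dg$ and the radius from (H4).

\begin{theorem}[Global $C^1$-regularity]\label{thm:C1}
Assume {\rm(H1)--(H4)}. Then every Lipschitz viscosity solution $u$ of \eqref{me} belongs to $C^1(\Ob)$. If {\rm(H5)} also holds, then every viscosity solution is Lipschitz, and so belongs to $C^1(\Ob)$.

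More precisely, for each $\alpha\in(0,1)$ there is a universal constant $c$ with the following property. Let $M>0$ satisfy $M\ge\max\{\Lip u,G\}$, and set
\begin{align*}
\tau(r)&:=\inf\big\{t\in(0,cM]:\ t\,\Phi_*([t,cM])\ge K(r)\big\}\qquad(\inf\emptyset:=cM),\\
\varpi(r)&:=M\Big(\frac r{r_0}\Big)^{\alpha}+\sup_{r\le\rho\le r_0}\Big(\frac r\rho\Big)^{\alpha}\big(\tau(\rho)+MW(\rho)\big).
\end{align*}
Then $\varpi(0+)=0$, and for $x,y\in\Ob$ with $0<|x-y|<r_0$ we have
\begin{align}
|Du(x)-Du(y)|&\le c\,\varpi(|x-y|)&&\text{if }\alpha<\ab,\label{mod1}\\
|u(y)-u(x)-Du(x)\cdot(y-x)|&\le c\,|x-y|\,\varpi(|x-y|)&&\text{if }\alpha<\ab\text{ or }x\in\partial\Omega.\label{mod2}
\end{align}
\end{theorem}

No continuity, monotonicity, doubling property or upper bound is required of $\Phi$. For operators independent of $x$, the theorem improves the log-Lipschitz estimate of \cite{KL} to continuity of the gradient; see Remark~\ref{rmk:local}. It removes the Dini condition on $\sigma^{-1}$ from \cite{APPT,WJ}, and it answers the question of \cite{WJ} affirmatively. For power lower bounds we obtain the following result, in which $L^{p,\infty}$ is weak $L^p$ and $L^{\infty,\infty}=L^\infty$.

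\begin{theorem}[Global $C^{1,\alpha}$-regularity]\label{thm:Ca}
Assume {\rm(H1)}. Let $\Omega$ be a bounded $C^{1,\beta}$-domain, $g\in C^{1,\beta}(\partial\Omega)$ and $f\in L^{p,\infty}(\Omega)$, where $0<\beta<1$ and $n<p\le\infty$. Suppose that
\begin{align}\label{power}
\Phi(x,t)\ge\nu_0\min\{t^i,t^s\}\qquad\text{with }\nu_0>0,\quad s\ge0,\quad-2+\frac np\le i\le s.
\end{align}
Then every viscosity solution $u$ of \eqref{me} belongs to $C^{1,\alpha}(\Ob)$ for all
\begin{align}\label{alpha}
\alpha\in(0,\ab)\cap(0,\beta]\cap\Big(0,\frac{1-n/p}{1+s}\Big].
\end{align}
If $i>-1$, then, with $c\equiv c(n,\lambda,\Lambda,\ab,C_F,\alpha,\beta,p,i,s,\Omega)$,
\begin{align}\label{est}
\norm u_{C^{1,\alpha}(\Ob)}\le c\Big(1+\norm u_{L^\infty(\Omega)}+\norm g_{C^{1,\beta}(\partial\Omega)}+\norm{f/\nu_0}_{L^{p,\infty}(\Omega)}^{\frac1{1+i}}\Big).
\end{align}
\end{theorem}

The weights of \cite{BBLL2} satisfy \eqref{power} with $i=i(\Phi)$ and $s=\max\{s(\Phi),0\}$. Compared with \eqref{old}, the endpoint $\alpha=\beta$ is included and nothing is lost when $i(\Phi)<0$. In addition, the domain is only $C^{1,\beta}$, the source may be unbounded, and $i$ may go below $-1$. The bound $(1-n/p)/(1+s)$ is sharp, and for $i<-2+n/p$ solutions need not be Lipschitz; see Section~\ref{examples}. The one endpoint that we do not reach is $\alpha=\ab$.

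Assumption (H2) cannot be omitted from Theorem~\ref{thm:C1}: a single zero of $\Phi$ at a positive value of $t$ can destroy differentiability (Example~\ref{ex:zero}). However, the gradient remains continuous above the zeros of $\Phi$.

\begin{theorem}[Degeneracy below a threshold]\label{thm:thr}
Assume {\rm(H1)}, {\rm(H3)} and {\rm(H4)}. Let $t_0\ge0$, and suppose that $\Phi_*(I)>0$ for all compact $I\subset(t_0,\infty)$. Let $u$ be a viscosity solution of \eqref{me} which is Lipschitz, as it always is under {\rm(H5)}. Then $(|Du|-t_0)_+\,Du/|Du|$ agrees almost everywhere with a function in $C(\Ob;\R^n)$.
\end{theorem}

Interior results of this kind were proved by Colombo and Figalli \cite{CF} in divergence form. In non-divergence form they are due to Ara\'ujo, Sobral and Teixeira \cite{AST}, who also discuss laws with an infinite order of degeneracy. To our knowledge, their results require a weakly differentiable source. Finally, we remove the structure condition under which existence was shown in \cite[Theorem 1.2]{BBLL2}.

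\begin{theorem}[Existence]\label{thm:ex}
Assume {\rm(H1)}, {\rm(H3)} and {\rm(H4)}. Let $f\in C(\Omega)$ and $\Phi\in C(\Omega\times(0,\infty))$, with $t\inf_{x\in\Omega}\Phi(x,t)\to\infty$ as $t\to\infty$. Then \eqref{me} has a Lipschitz viscosity solution. If $\Phi\in C(\Omega\times[0,\infty))$, this solution also satisfies the viscosity inequalities for test functions with vanishing gradient.
\end{theorem}

Let us describe the proofs. As in \cite{IS}, we approximate $u$ by affine functions on shrinking balls, and as in \cite{LZ,LLW} we do not flatten the boundary. The source is absorbed by a solution of a Pucci equation, a device used for these equations in \cite{KL,WYZ}. Its gradient is controlled by the potential estimate of \cite{DKM}.

The main obstacle is that the approximation errors need not be summable over the scales; the Dini condition in \cite{APPT} serves to make them so. We sum them only where this is necessary. As long as the approximating slope is no larger than a multiple of the error, the gradient is small and no summation is needed. Once the slope is much larger than the error, we are in a small perturbation regime in the sense of Savin \cite{Sa}. There the gradient of the corrector has only to be small compared with the slope, and the new error is governed by the height of the corrector, which is summable. Alternatives between small and large slopes are classical for the $p$-Laplacian; see \cite{KM}, and also \cite{AS} for the present equations.

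Section~\ref{prelim} contains the assumptions and the known results that we use, and Section~\ref{corr} constructs the correctors. We prove an improvement of flatness in Section~\ref{approx} and Lipschitz estimates in Section~\ref{lip}. Theorems~\ref{thm:C1} and \ref{thm:Ca} are proved in Section~\ref{global}, Theorem~\ref{thm:thr} in Section~\ref{threshold}, and Theorem~\ref{thm:ex} in Section~\ref{existence}. Section~\ref{examples} contains the examples.

\section{Preliminaries}\label{prelim}

We write $\Omega_r(x):=\Omega\cap B_r(x)$, $y=(y',y_n)$ and $B_r^+:=B_r\cap\{y_n>0\}$. The Euclidean Lipschitz constant of $u$ on $\Ob$ is $\Lip u$. Differentiability at a boundary point is understood relative to $\Ob$, and $\ell_x(y):=u(x)+Du(x)\cdot(y-x)$. For $X$ in the space $\mathcal S(n)$ of symmetric matrices, the Pucci operators are
\[
P^+(X):=\Lambda\operatorname{tr}X^+-\lambda\operatorname{tr}X^-,\qquad P^-(X):=-P^+(-X).
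\]
A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda,\alpha$ and the numbers $\ab,C_F$ in (H1) below. Unless stated otherwise, $c$ is a universal constant which may change from line to line.

The next result fixes an exponent $q<n$ for the rest of the paper.

\begin{lemma}[\cite{Es,CCKS}]\label{lem:Esc}
There is $q\equiv q(n,\lambda,\Lambda)\in(n/2,n)$ with the following properties.
\begin{enumerate}[(i)]
\item If $h\in L^m(B_r)$ with $q\le m<\infty$, then there is $w\in W^{2,m}_{\rm loc}(B_r)\cap C(\overline{B_r})$ such that $P^+(D^2w)=h$ a.e.\ and $w=0$ on $\partial B_r$.
\item If $w\in W^{2,q}_{\rm loc}(B_r)\cap C(\overline{B_r})$ and $P^+(D^2w)\ge-|h|$ a.e., then
\[
\sup_{B_r}w\le\sup_{\partial B_r}w+c\,r^{2-n/q}\norm h_{L^q(B_r)}.
\]
\end{enumerate}
\end{lemma}

By the Evans--Krylov and Caffarelli estimates \cite[Chapters 6 and 8]{CC}, the function $w$ in (i) is $C^2$ on any open set where $h$ is smooth.

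Throughout, $\Phi:\Omega\times(0,\infty)\to[0,\infty)$ is a Borel function, and $f$ is extended by zero outside $\Omega$. Our assumptions are the following.
\begin{description}
\item[(H1)] $F(0)=0$ and $P^-(Y)\le F(X+Y)-F(X)\le P^+(Y)$ for all $X,Y\in\mathcal S(n)$. The numbers $\ab\in(0,1]$ and $C_F$ are such that every bounded viscosity solution of $F(D^2h)=0$ in $B_1$ satisfies $\norm h_{C^{1,\ab}(B_{1/2})}\le C_F\norm h_{L^\infty(B_1)}$.

\item[(H2)] $\Phi_*(I)>0$ for every compact interval $I\subset(0,\infty)$.

\item[(H3)] $f\in L^q(\Omega)$ and $K(r)\to0$ as $r\to0$, where
\[
\kappa(x,r):=r\Big(\fint_{B_r(x)}|f|^q\Big)^{1/q},\qquad K(r):=\sup_{x\in\R^n}\int_0^r\kappa(x,t)\,\frac{dt}t.
\]

\item[(H4)] There is a nondecreasing $\omega:(0,r_0]\to[0,1/4]$ with
\[
W(r):=\omega(r)+\int_0^r\omega(t)\,\frac{dt}t<\infty
\]
such that the following holds. For each $z\in\partial\Omega$ there is a unit vector $\mathbf n_z$ with
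\[
B_r(z)\cap\{(y-z)\cdot\mathbf n_z>r\omega(r)\}\subset\Omega_r(z)\subset\{(y-z)\cdot\mathbf n_z>-r\omega(r)\}\quad\text{for }r\le r_0.
\]
Moreover, $g\in C^1(\R^n)$, $|Dg|\le G$, and $|Dg(x)-Dg(y)|\le G\omega(r)$ for $|x-y|\le r\le r_0$.

\item[(H5)] $\liminf_{t\to\infty}\ t\inf_{x\in\Omega}\Phi(x,t)>0$.
\end{description}

We record some elementary consequences. We have $\kappa(x,r)\le c\kappa(x,t)$ for $r\le t\le2r$ and, by covering, $\kappa(x,2r)\le c\sup_y\kappa(y,r)$. Hence, for $0<\theta\le1/4$,
\begin{align}\label{sums}
\sum_{j\ge0}\kappa(x,\theta^jr)\le cK(r),\qquad K(2r)\le cK(r),\qquad\sum_{j\ge0}\omega(\theta^jr)\le W(r).
\end{align}
Also $W(0+)=0$. If $f^*$ is the decreasing rearrangement of $f$, then $\norm f_{L^q(B_t(x))}\le c\int_0^{|B_t|}a^{1/q-1}f^*(a)\,da$. Since $q<n$, Fubini's theorem gives
\[
K(r)\le c\int_0^{|B_r|}a^{1/n-1}f^*(a)\,da.
\]
Thus (H3) holds for every $f\in L^{n,1}(\Omega)$, as observed in \cite{DKM}, and
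\begin{align}\label{Kp}
K(r)\le c(n,q,p)\norm f_{L^{p,\infty}(\Omega)}r^{1-n/p}\qquad\text{for }n<p\le\infty.
\end{align}
Next, if $x\in\Ob$ and $r\le r_0$, then $\Omega_r(x)$ contains a ball of radius $r/8$. It is $B_{r/8}(x)$ if $\dist(x,\partial\Omega)\ge r/8$, and otherwise $B_{r/8}(z+\frac r4\mathbf n_z)$ with $z$ a nearest boundary point. Therefore
\begin{align}\label{slope}
r|D\ell|\le8\norm\ell_{L^\infty(\Omega_r(x))}\qquad\text{for every affine function }\ell.
\end{align}

\begin{definition}\label{def:sol}
A function $u\in C(\Ob)$ with $u=g$ on $\partial\Omega$ is a \emph{viscosity solution} of \eqref{me} if one of the following holds.
\begin{enumerate}
\item[(C)] $f\in C(\Omega)$. Whenever $\varphi$ is $C^2$ near $x\in\Omega$, $D\varphi(x)\ne0$, and $u-\varphi$ has a local maximum (resp.\ minimum) at $x$, the function $\Phi(\cdot,|D\varphi|)F(D^2\varphi)-f$ is $\ge0$ (resp.\ $\le0$) at $x$.
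\item[(L)] $f\in L^m(\Omega)$ for some $m\in[q,\infty)$. Whenever $\varphi$ is $C^1\cap W^{2,m}$ near $x\in\Omega$, $D\varphi(x)\ne0$, and $u-\varphi$ has a local maximum (resp.\ minimum) at $x$, the same function has essential upper limit $\ge0$ (resp.\ essential lower limit $\le0$) at $x$.
\end{enumerate}
\end{definition}

Nothing is required when $D\varphi(x)=0$. Thus the notions of solution in \cite{BBLL2,KL,WYZ} are all covered.

Let $\mathcal F$ be the class of operators satisfying (H1) with the given constants. It is invariant under rotations and under $F\mapsto t^{-1}F(t\,\cdot)$ for $t\ne0$. It is also compact under locally uniform convergence. Indeed, its members are uniformly Lipschitz. If $F_k\to F$ and $F(D^2h)=0$ in $B_1$, then for $\rho<1$ the solutions of $F_k(D^2h_k)=0$ in $B_\rho$ with $h_k=h$ on $\partial B_\rho$ converge uniformly to $h$, by stability and uniqueness. Letting $k\to\infty$ and then $\rho\to1$ gives the estimate in (H1) for $h$.

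We close the section with two facts about the homogeneous equation.

\begin{lemma}[{\cite[Lemma 6]{IS}}]\label{lem:cut}
Let $F\in\mathcal F$ and $\xi\in\R^n$. If a continuous function $h$ satisfies the viscosity inequalities for $F(D^2h)=0$ for all test functions whose gradient at the contact point differs from $\xi$, then $h$ is a viscosity solution of $F(D^2h)=0$.
\end{lemma}

\begin{lemma}\label{lem:hom}
Let $F\in\mathcal F$, and let $h\in C(\overline{B_{3/4}^+})$ solve $F(D^2h)=0$ in $B^+_{3/4}$, with $|h|\le1$ and $h=0$ on $\{y_n=0\}$. For each $y_0\in\overline{B_{1/4}^+}$ there is an affine $\ell$ with $|D\ell|\le c$ and $|h-\ell|\le c|y-y_0|^{1+\ab}$ in $B_{3/4}^+$. If $y_0\in\{y_n=0\}$, then $\ab$ can be replaced by $1$.
\end{lemma}

\begin{proof}
The last assertion is contained in \cite[Lemma 4.1]{SS}. Let $y_0=z+de_n$ with $z_n=0<d$, and let $\ell_z$ be the affine function associated with $z$. Then $|h-\ell_z|\le cd^2$ in $B_d(y_0)$. By (H1), the tangent plane $\ell$ of $h$ at $y_0$ satisfies $|D\ell-D\ell_z|\le cd$ and $|h-\ell|\le cd^{1-\ab}|y-y_0|^{1+\ab}$ in $B_{d/2}(y_0)$. Outside this ball, $|h-\ell|\le|h-\ell_z|+|\ell_z-\ell|\le c|y-y_0|^2$.
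\end{proof}

\section{Correctors and a global bound}\label{corr}

In Sections~\ref{corr}--\ref{lip} we assume (H1), (H3) and (H4), and $u$ is a viscosity solution of \eqref{me}. In the next lemma it is important that the height of $w$ is bounded in terms of $\kappa$, which is summable over the scales by \eqref{sums}. The gradient bound is the potential estimate of \cite{DKM}; we include its short proof for the Pucci operator.

\begin{lemma}[Corrector]\label{lem:corr}
Let $x\in\R^n$ and $r,\nu>0$. There is $w\in C^1(\overline{B_r(x)})$ with
\begin{align}\label{wbounds}
0\le w\le c_1r\kappa(x,r)/\nu,\qquad|Dw|\le c_1K(r)/\nu,
\end{align}
where $c_1$ is universal, which has the following property. Let $I\subset(0,\infty)$ be an open interval with $\Phi_*(I)\ge\nu$, and let $\varphi$ be $C^2$ near $y\in\Omega_r(x)$.
\begin{enumerate}[(i)]
\item If $u-w-\varphi$ has a local maximum at $y$ and $|D\varphi(y)+Dw(y)|\in I$, then $F(D^2\varphi(y))\ge0$.
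\item If $u+w-\varphi$ has a local minimum at $y$ and $|D\varphi(y)-Dw(y)|\in I$, then $F(D^2\varphi(y))\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (L), or if $\kappa(x,r)=0$, put $\tilde f:=|f|$ in $\Omega_r(x)$. Otherwise $f$ is continuous, and we choose $\tilde f\in C^\infty(\Omega_r(x))$ with $|f|\le\tilde f\le|f|+\kappa(x,r)/r$. Extend $\tilde f$ by zero. The corresponding quantities satisfy $\tilde\kappa(x,r)\le2\kappa(x,r)$, $\tilde K(r)\le cK(r)$ and $\tilde K(0+)=0$. Let $w$ solve
\[
P^+(D^2w)=-\tilde f/\nu\ \text{ in }B_{2r}(x),\qquad w=0\ \text{ on }\partial B_{2r}(x).
\]
Lemma~\ref{lem:Esc} gives the first bound in \eqref{wbounds} on $B_{2r}(x)$.

For $y\in B_{3r/2}(x)$ and $\rho\le r/2$, let $e(y,\rho):=\rho^{-1}\min_\ell\norm{w-\ell}_{L^\infty(B_\rho(y))}$, the minimum being over affine functions. Let $b(y,\rho)$ be the slope of a minimizer. The solution of $P^+(D^2h)=0$ in $B_\rho(y)$ with boundary values $w$ satisfies $|w-h|\le c\rho\tilde\kappa(y,\rho)/\nu$ by Lemma~\ref{lem:Esc}(ii), and it has interior $C^{1,1}$-estimates. Hence, for a universal $\theta_0\le1/4$,
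\[
e(y,\theta_0\rho)\le\tfrac12e(y,\rho)+c\tilde\kappa(y,\rho)/\nu,\qquad|b(y,\theta_0\rho)-b(y,\rho)|\le c\,e(y,\rho).
\]
It follows that $e(y,\rho)\to0$ as $\rho\to0$, uniformly in $y$. Summing with the help of \eqref{sums}, we see that $w$ is differentiable at $y$ and
\[
|Dw(y)-b(y,\rho)|\le c\big(e(y,\rho)+\tilde K(\rho)/\nu\big).
\]
The choice $\rho=r/2$ gives the second bound in \eqref{wbounds}. Since $|b(y,\rho)-b(z,\rho)|\le c(e(y,\rho)+e(z,\rho))$ for $|y-z|\le\rho$, the gradient $Dw$ is continuous.

Thus $\varphi\pm w$ are test functions of the class required in Definition~\ref{def:sol}. Suppose that $F(D^2\varphi(y))<0$ in (i). Then, for some $\eps>0$,
\[
F(D^2(\varphi+w))\le F(D^2\varphi)+P^+(D^2w)\le-\eps-|f|/\nu
\]
a.e.\ near $y$, and everywhere near $y$ in case (C). Also $|D(\varphi+w)|\in I$ near $y$. Hence $\Phi(\cdot,|D(\varphi+w)|)F(D^2(\varphi+w))\le f-\nu\eps$ there, contrary to Definition~\ref{def:sol}. The proof of (ii) is symmetric.
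\end{proof}

\begin{lemma}[Global bound]\label{lem:sup}
Let $d:=\diam\Omega$ and $M>0$. If $M\Phi_*((M/2,2M))>4c_1K(2d)$, then $\norm u_{L^\infty(\Omega)}\le\norm g_{L^\infty(\partial\Omega)}+2Md$.
\end{lemma}

\begin{proof}
We may assume $0\in\Omega$. Let $w$ be the corrector in $B_{2d}$ for $\nu=\Phi_*((M/2,2M))$, so that $|Dw|\le M/4$. Let $\varphi(y):=My_1-\eps|y|^2$ with $\eps>0$ small. Then $M/2<|D\varphi+Dw|<2M$ and $F(D^2\varphi)<0$. By Lemma~\ref{lem:corr}(i), $u-w-\varphi$ attains its maximum over $\Ob$ on $\partial\Omega$. The oscillation of $w+\varphi$ over $\Ob$ is at most $2Md$, which gives the upper bound. The lower bound is symmetric.
\end{proof}

\section{Improvement of flatness up to the boundary}\label{approx}

After we subtract an affine function and rescale, Lemma~\ref{lem:corr} leads to the following class, in which $\Phi$ and $f$ no longer appear.

\begin{definition}
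Let $U\subset B_1$ be open and $0<\eps<1$. A function $v\in C(\overline U)$ is an \emph{$\eps$-solution} in $U$ if there are $F\in\mathcal F$, $\xi\in\R^n$ and $w\in C(\overline U)$ with $0\le w\le\eps$ such that $v-w$ is a subsolution and $v+w$ is a supersolution of $F(D^2\,\cdot)=0$ in $U$, for all $C^2$ test functions whose gradient at the contact point lies in
\[
\mathcal G:=\{p\in\R^n:\ |p|<1/\eps,\ |p-\xi|>\eps\}.
\]
We call $U$ \emph{$\eps$-flat} if $B_1\cap\{y_n>\eps\}\subset U\subset\{y_n>-\eps\}$.
\end{definition}

\begin{lemma}\label{lem:equi}
Let $v$ be an $\eps$-solution in $U$ with $|v|\le1$.
\begin{enumerate}[(i)]
\item For $0<\rho\le1/2$ there is $c_\rho\equiv c_\rho(n,\lambda,\Lambda,\rho)$ such that, if $\eps<1/c_\rho$ and $\overline{B_\rho(x_0)}\subset U$, then $|v(y)-v(x_0)|\le2\eps+c_\rho|y-x_0|$ in $B_\rho(x_0)$.
\item If $\eps$ is universally small, $U$ is $\eps$-flat and $|v|\le\eps$ on $\partial U\cap B_1$, then $|v(y)|\le c(y_n+2\eps)$ in $U\cap B_{3/4}$.
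\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use the Ishii--Lions method. Put $A:=2/\rho^2$, $M_0:=8nA\Lambda/\lambda$ and $\psi(t):=t-t^{3/2}/3$. On $(0,1]$ we have $1/2\le\psi'\le1$ and $\psi''\le-1/4$. The ball $\overline{B_\eps(\xi)}$ cannot meet both annuli $\{M/4\le|p|\le2M\}$, $M\in\{M_0,16M_0\}$. So, if $\eps<1/(32M_0)$, one of them lies in $\mathcal G$, and we fix the corresponding $M$. It suffices to show that
\[
(v-w)(x)-(v+w)(y)-M\psi(|x-y|)-A|x-x_0|^2-A|y-x_0|^2\le0
\]
for $x,y\in\overline{B_\rho(x_0)}$.

Suppose that the left side has a positive maximum at $(x,y)$. Then $x\ne y$, and both points lie in the open ball. Let $e:=(x-y)/|x-y|$. By \cite[Theorem 3.2]{CIL}, there are a limiting superjet $(p_x,X)$ of $v-w$ at $x$ and a limiting subjet $(p_y,Y)$ of $v+w$ at $y$ with
\begin{gather*}
p_x=M\psi'e+2A(x-x_0),\qquad p_y=M\psi'e-2A(y-x_0),\\
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le M\begin{pmatrix}Z&-Z\\-Z&Z\end{pmatrix}+3A\begin{pmatrix}I&0\\0&I\end{pmatrix},
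\end{gather*}
where $Z$ is the Hessian of $\psi(|\cdot|)$ at $x-y$. The vectors $p_x,p_y$ lie in the chosen annulus, hence in the open set $\mathcal G$, and so $F(X)\ge0\ge F(Y)$. The matrix inequality gives $X-Y\le6AI$ and $(X-Y)e\cdot e\le6A-M$. Therefore
\[
0\le P^+(X-Y)\le6(n-1)\Lambda A-\lambda(M-6A)<0,
\]
a contradiction.

(ii) Let $\rho:=1/16$, $\eps<\rho$ and $y\in U\cap B_{3/4}$. We may assume $y_n+\eps<\rho$, since otherwise $|v|\le1$ suffices. Put $z:=(y',-\eps-\rho)$ and
\[
\zeta(x):=\rho^{-n\Lambda/\lambda}-|x-z|^{-n\Lambda/\lambda}.
\]
Then $\overline{B_{2\rho}(z)}\subset B_1$ and $U\cap\overline{B_\rho(z)}=\emptyset$. In $\{\rho\le|x-z|\le2\rho\}$ we have $\zeta\ge0$ and $P^+(D^2\zeta)<0$, and $|D\zeta|$ lies between two positive universal constants. As in (i), for one of two universal values of $M$ we have both $M\zeta\ge1$ on $\partial B_{2\rho}(z)$ and $MD\zeta\in\mathcal G$ in this annulus. Then $v-w-M\zeta$ has no local maximum in $U\cap B_{2\rho}(z)$, and it is at most $\eps$ on the boundary of this set. Hence $v(y)\le2\eps+M\zeta(y)\le c(y_n+2\eps)$. The same argument applies to $-v$.
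\end{proof}

\begin{lemma}[Approximation lemma]\label{lem:app}
There is a universal $c_2$ such that for every $\rho\in(0,1/4]$ there is $\eps>0$ with the following property. Let $v$ be an $\eps$-solution in $U$ with $|v|\le1$, and suppose that either
\begin{enumerate}[(a)]
\item $U=B_1$ and $y_0=0$, or
\item $U$ is $\eps$-flat, $y_0\in\overline U\cap B_{1/4}$, and $|v-A|\le\eps$ on $\partial U\cap B_1$ for some affine function $A=A(y')$.
\end{enumerate}
Then there is an affine $\ell$ with $|D\ell|\le c_2$ and $|v-\ell|\le c_2\rho^{1+\ab}$ in $U\cap B_\rho(y_0)$. In case {\rm(b)} with $y_0=0$, the exponent $\ab$ can be replaced by $1$.
\end{lemma}

\begin{proof}
Consider (b), with $\eps\le1/32$. Each vertical line over $\{|y'|\le1/2\}$ meets $\partial U\cap B_1$, so $|A|\le2$ for $|y'|\le1/2$. Thus $|DA|\le4$ and $|A|\le6$ in $B_1$. The function $(v-A)/7$ is an $8\eps$-solution bounded by $1$, and so we may assume $A=0$.

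Suppose that the conclusion fails for a sequence $v_k,U_k,y_k$ with $\eps_k\to0$, and let $F_k,\xi_k,w_k$ be the associated data. Along a subsequence, $F_k\to F_\infty\in\mathcal F$, $y_k\to y_\infty\in\overline{B_{1/4}^+}$, and either $\xi_k\to\xi_\infty$ or $|\xi_k|\to\infty$. In the latter case we put $\xi_\infty:=0$. By Lemma~\ref{lem:equi}(i) and the Arzel\`a--Ascoli argument, we may assume that $v_k\to h$ locally uniformly in $B_1^+$, with $h$ continuous. Extend $h$ by zero to $\{y_n\le0\}$. Lemma~\ref{lem:equi}(ii) shows that $|h|\le cy_n$ in $B_{3/4}^+$ and that $\sup_{U_k\cap B_{3/4}}|v_k-h|\to0$.

Let $h-\varphi$ have a strict local maximum at $y\in B_1^+$, with $D\varphi(y)\ne\xi_\infty$. Then $v_k-w_k-\varphi$ has local maxima at points tending to $y$, and for large $k$ the gradient of $\varphi$ at these points lies in $\mathcal G_k$. Hence $F_\infty(D^2\varphi(y))\ge0$. Minima are treated in the same way, and Lemma~\ref{lem:cut} gives $F_\infty(D^2h)=0$ in $B_1^+$.

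Let $\ell$ be given by Lemma~\ref{lem:hom} at $y_\infty$. All limit points of the sets $U_k\cap B_\rho(y_k)$ lie in $\overline{B_\rho(y_\infty)}\cap\{y_n\ge0\}$. Therefore
\[
\limsup_{k\to\infty}\ \sup_{U_k\cap B_\rho(y_k)}|v_k-\ell|\le c\rho^{1+\ab},
\]
with $c\rho^2$ on the right if all $y_k=0$. This is a contradiction when $c_2>c$. Case (a) is the same, with $B_1$ in place of $B_1^+$ and (H1) in place of Lemma~\ref{lem:hom}.
\end{proof}

From now on we fix $\alpha\in(0,1)$. We call $x\in\Ob$ \emph{admissible} if $\alpha<\ab$ or $x\in\partial\Omega$.

\begin{proposition}[Improvement of flatness]\label{prop:step}
There are universal constants $\theta\le1/32$, $\delta\in(0,1)$ and $C_0$, with $0<\theta^\alpha\le1/2$, such that the following holds. Let $x$ be admissible, $r\le r_0$, $E\ge0$ and $\nu>0$. Let $\ell$ be an affine function with slope $b$ such that
\begin{align}\label{step0}
\norm{u-\ell}_{L^\infty(\Omega_r(x))}\le Er,\qquad\omega(r)\le\delta,\qquad\frac{\kappa(x,r)}\nu+(G+|b|)\omega(r)\le\delta E.
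\end{align}
Suppose that one of the following conditions is satisfied:
\begin{enumerate}[(I)]
\item $K(r)/\nu\le\delta E$ and $\Phi_*((\delta E,|b|+E/\delta))\ge\nu$;
\item $E+K(r)/\nu\le\delta\mu$ and $\Phi_*((|b|-\mu,|b|+\mu))\ge\nu$ for some $\mu\in(0,|b|]$.
\end{enumerate}
Then there is an affine $\ell'$ with
\[
\norm{u-\ell'}_{L^\infty(\Omega_{\theta r}(x))}\le\theta^{1+\alpha}Er\qquad\text{and}\qquad|D\ell'-b|\le C_0E.
\]
\end{proposition}

\begin{proof}
If $E=0$ we take $\ell'=\ell$, so let $E>0$. Put $\alpha_1:=\ab$ if $\alpha<\ab$, and $\alpha_1:=1$ otherwise. Choose $\theta\le1/32$ with $\theta^\alpha\le1/2$ and $c_2(8\theta)^{1+\alpha_1}\le\theta^{1+\alpha}$. Let $\eps$ be given by Lemma~\ref{lem:app} for $\rho=8\theta$. The constant $\delta$ will be small in terms of $\eps$.

If $\dist(x,\partial\Omega)\ge r/8$, put $z:=x$ and $r':=r/8$. Otherwise let $z$ be a nearest boundary point, put $r':=r/2$, and rotate so that $\mathbf n_z=e_n$. In both cases $B_{r'}(z)\subset B_r(x)$. With $w$ the corrector for $x,r,\nu$, set
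\[
v(y):=\frac{(u-\ell)(z+r'y)}{Er},\qquad\tilde w(y):=\frac{w(z+r'y)}{Er},\qquad U:=\{y\in B_1:z+r'y\in\Omega\},
\]
and $y_0:=(x-z)/r'$. Then $|v|\le1$ and $0\le\tilde w\le c_1\delta$.

In the boundary case, $U$ is $\delta$-flat and $|y_0|<1/4$. On $\partial\Omega\cap B_{r'}(z)$ the function $u-\ell=g-\ell$ differs from its first order Taylor polynomial at $z$ by at most $Gr\omega(r)$. The normal variable contributes at most $(G+|b|)r\omega(r)$ to this polynomial. So \eqref{step0} gives $|v-A|\le2\delta$ on $\partial U\cap B_1$ for an affine $A(y')$.

Let $E':=Er/r'\in[2E,8E]$ and $\xi:=-b/E'$. A test function for $v\mp\tilde w$ with gradient $p\in\mathcal G$ yields a test function for $u\mp w$. The vector to be examined in Lemma~\ref{lem:corr} is then $P:=b+E'p\pm Dw$. Under (I), for small $\delta$,
\[
|P|>(2\eps-c_1\delta)E\ge\delta E,\qquad|P|<|b|+(8/\eps+c_1\delta)E\le|b|+E/\delta.
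\]
Under (II), for small $\delta$,
\[
|P-b|\le(8/\eps+c_1)\delta\mu<\mu.
\]
In either case Lemma~\ref{lem:corr} shows that $v$ is an $\eps$-solution in $U$. We apply Lemma~\ref{lem:app}, noting that $y_0=0$ when $x\in\partial\Omega$. Since $\rho r'\ge\theta r$, scaling back gives the result with $C_0=8c_2$.
\end{proof}

\section{Lipschitz estimates up to the boundary}\label{lip}

We first iterate alternative (II). Only the values of $\Phi$ near the length of the given slope are involved.

\begin{proposition}[Flat solutions]\label{prop:flat}
There is a universal $\eta\in(0,1)$ such that the following holds. Let $x$ be admissible, $r\le r_0$, and let $\ell$ be affine with slope $b$. Suppose that $0<\mu\le|b|$ and $\Phi_*((|b|-\mu,|b|+\mu))\ge\nu>0$, and put
\[
E:=r^{-1}\norm{u-\ell}_{L^\infty(\Omega_r(x))},\qquad S:=K(r)/\nu+(G+|b|)W(r).
\]
If $E+S\le\eta\mu$, then $u$ is differentiable at $x$, $|Du(x)-b|\le\min\{c(E+S),\mu/2\}$, and
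\begin{align}\label{rate}
\norm{u-\ell_x}_{L^\infty(\Omega_\rho(x))}\le c\rho\big((\rho/r)^\alpha E+S\big)\qquad\text{for }0<\rho\le r.
\end{align}
\end{proposition}

\begin{proof}
Let $r_j:=\theta^jr$, and define
\[
s_j:=\frac1\delta\Big(\frac{\kappa(x,r_j)}\nu+(G+2|b|)\omega(r_j)\Big),\qquad E_0:=E+s_0,\qquad E_{j+1}:=\theta^\alpha E_j+s_{j+1}.
\]
By \eqref{sums} we have $\sum_js_j\le cS$, and hence
\begin{align}\label{tail}
\sum_{l\ge j}E_l\le c(\theta^{j\alpha}E+S).
\end{align}
We construct affine functions $\ell_j$ with slopes $b_j$, starting from $\ell_0=\ell$, such that
\[
\norm{u-\ell_j}_{L^\infty(\Omega_{r_j}(x))}\le E_jr_j,\qquad|b_{j+1}-b_j|\le C_0E_j.
\]
Suppose that $\ell_0,\dots,\ell_j$ have been found. If $\eta$ is small, then \eqref{tail} gives $|b_j-b|\le c(E+S)\le\mu/2$ and $E_j+K(r_j)/\nu\le\delta\mu/2$. In particular, $\mu/2\le|b_j|\le2|b|$. Also $\omega(r_j)\le\eta\le\delta$, because $|b|W(r)\le\eta|b|$. Since $E_j\ge s_j$, Proposition~\ref{prop:step}(II) applies with $\mu/2$ in place of $\mu$, and it yields $\ell_{j+1}$.

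The slopes $b_j$ converge to some $b_\infty$, and
\[
|u(y)-u(x)-b_\infty\cdot(y-x)|\le c\,r_j\sum_{l\ge j}E_l\qquad\text{in }\Omega_{r_j}(x).
\]
The sum is the tail of a convergent series, so $Du(x)=b_\infty$. Estimate \eqref{rate} follows from \eqref{tail}.
\end{proof}

\begin{remark}\label{rmk:flat}
Suppose that $\alpha<\ab$ and $E+S\le\eta\mu/2$. Then the proposition applies with radius $r/2$ at every $y\in\Ob\cap B_{r/2}(x)$, and so $|Du(y)-b|\le\min\{c(E+S),\mu/2\}$. Moreover, $Du$ is continuous at $y$. To see this, apply the same bound with center $y$, affine function $\ell_y$, and $\mu/2$ in place of $\mu$, and let the radius tend to zero.
\end{remark}

The next estimate needs a lower bound for $\Phi$ only on one annulus of gradients.

\begin{proposition}[Pointwise Lipschitz estimate]\label{prop:lip}
There is a universal $c_*>1$ such that the following holds. Let $x$ be admissible, $r\le r_0$, $M>0$ and $\Phi_*((M/c_*,c_*M))\ge\nu>0$. If
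\[
\norm{u-u(x)}_{L^\infty(\Omega_r(x))}\le Mr\qquad\text{and}\qquad K(r)/\nu+(G+M)W(r)\le M/c_*,
\]
then $|u(y)-u(x)|\le c_*M|y-x|$ for all $y\in\Ob\cap B_r(x)$.
\end{proposition}

\begin{proof}
Let $T:=4/\eta$, $r_j:=\theta^jr$ and $\ell_0:\equiv u(x)$. Suppose that $\ell_j$ is affine with slope $b_j$ and that
\begin{align}\label{lipind}
\norm{u-\ell_j}_{L^\infty(\Omega_{r_j}(x))}\le Mr_j,\qquad|b_j|\le(T+C_0)M.
\end{align}
If $|b_j|\le TM$ and $c_*$ is large, then Proposition~\ref{prop:step}(I) applies with $E=M$ and gives \eqref{lipind} for $j+1$. We continue until the first index $J$ with $|b_J|>TM$, if there is one. At every scale reached, $|u-u(x)|\le(2+T+C_0)Mr_j$ in $\Omega_{r_j}(x)$.

If $J$ exists, we apply Proposition~\ref{prop:flat} to $\ell_J$ at radius $r_J$, with $\mu:=|b_J|/2>2M/\eta$. This is allowed for large $c_*$. Indeed, $E\le M$, $S\le(T+C_0)M/c_*\le M$, and $(\mu,3\mu)\subset(M/c_*,c_*M)$. We obtain $|u-u(x)|\le cM\rho$ in $\Omega_\rho(x)$ for all $\rho\le r_J$.

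In both cases $|u(y)-u(x)|\le cM|y-x|$ with $c$ independent of $c_*$, and we take $c_*\ge c$.
\end{proof}

\begin{theorem}[Global Lipschitz estimate]\label{thm:lip}
If {\rm(H5)} holds, then $u$ is Lipschitz on $\Ob$. Its Lipschitz constant is bounded in terms of universal constants, $\norm u_{L^\infty(\Omega)}$, $G$, $r_0$, upper bounds for $K$ and $W$, and the lower bound for $\Phi$ at large $t$.

Under the assumptions of Theorem~\ref{thm:Ca}, $u$ is also Lipschitz. If $i>-1$, then $\Lip u$ is bounded by the right side of \eqref{est}.
\end{theorem}

\begin{proof}
We use Proposition~\ref{prop:lip} with $\alpha=\ab/2$. Suppose that $R\le r_0$ and $M\ge\max\{G,c_*\}$ satisfy
\begin{align}\label{choice}
4c_*W(R)\le1,\qquad\sup_{|x-y|\le R}|u(x)-u(y)|\le MR,\qquad2c_*K(R)<M\Phi_*((M/c_*,c_*M)).
\end{align}
Then $\Lip u\le\max\{c_*M,2\norm u_{L^\infty}/R\}$. It remains to find $R$ and $M$.

Under (H5), $\Phi(x,t)\ge\nu_1/t$ for $t\ge t_1$, with some $\nu_1,t_1>0$. So the last quantity in \eqref{choice} is at least $\nu_1/c_*$ when $M\ge c_*t_1$. We choose first $R$ small and then $M$ large.

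In the setting of Theorem~\ref{thm:Ca}, we extend $g$ to $\R^n$. Then (H4) holds with $r_0\le1$, $\omega(r)=c_\Omega r^\beta$ and $G=c_\Omega\norm g_{C^{1,\beta}(\partial\Omega)}$. By \eqref{power} and \eqref{Kp}, the last condition in \eqref{choice} follows from
\[
c\norm{f/\nu_0}_{L^{p,\infty}}R^{1-n/p}\le M^{1+i},
\]
where $c$ now depends also on $p$ and $i$. If $i>-1$, we fix $R$ by the first condition in \eqref{choice}, and take for $M$ the right side of \eqref{est} with a large constant. If $i\le-1$, we put $M=a/R$, and the requirement becomes
\[
c\norm{f/\nu_0}_{L^{p,\infty}}\,a^{-1-i}R^{2+i-n/p}\le1.
\]
For $i>-2+n/p$ we take $a=1+2\norm u_{L^\infty}$ and then $R$ small. For $i=-2+n/p$ we have $-1-i>0$. In this case we take $a$ small and then, using the uniform continuity of $u$, we take $R$ small.
\end{proof}

\section{Global \texorpdfstring{$C^1$ and $C^{1,\alpha}$}{C1 and C1,alpha}-regularity}\label{global}

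\begin{proof}[Proof of Theorem~\ref{thm:C1}]
By Theorem~\ref{thm:lip}, it suffices to prove the quantitative statement. Let $N\ge(24+1/\delta+c_*)M$, and define $\tau$ with $N$ in place of $cM$. No constant below depends on $N$. Put
\[
\sigma(t):=\Phi_*([t,N]),\qquad\vartheta:=\tau+MW.
\]
By (H2), $\sigma$ is positive and nondecreasing on $(0,N]$. Hence
\begin{align}\label{tau}
K(r)\le t\sigma(t)\qquad\text{whenever }\tau(r)<t\le N.
\end{align}
Moreover, $\vartheta$ is bounded and $\vartheta(0+)=0$, so $\varpi(0+)=0$. Note that $\vartheta\le\varpi$ and that $\varpi(r)/r^\alpha$ is nonincreasing.

Fix an admissible $x$, and let $e(r):=r^{-1}\min_\ell\norm{u-\ell}_{L^\infty(\Omega_r(x))}$. Then $e(r)\le M$. By \eqref{slope}, the slope $b$ of a minimizer satisfies $|b|\le16M$.

\medskip
\textbf{Step 1: decay of $e$.} We claim that, for a large universal $C_1$,
\begin{align}\label{rec}
e(\theta r)\le\max\{\theta^\alpha e(r),\,C_1\vartheta(r)\}\qquad\text{for }r\le r_0.
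\end{align}
Let $E:=\max\{e(r),C_1\vartheta(r)\}$. The claim is trivial if $E=0$ or $C_1\vartheta(r)\ge M$, so we assume $0<E\le M$. Put $\nu:=\sigma(\delta E)$. For $C_1\ge2/\delta$, \eqref{tau} with $t=2E/C_1$ gives $K(r)/\nu\le2E/C_1$. Furthermore,
\[
\kappa(x,r)\le cK(r),\qquad(G+|b|)\omega(r)\le17E/C_1,\qquad\omega(r)\le1/C_1,\qquad|b|+E/\delta\le N.
\]
So Proposition~\ref{prop:step}(I) applies if $C_1$ is large. It gives $e(\theta r)\le\theta^\alpha E$, which proves \eqref{rec}. We iterate \eqref{rec} from $r_0$, and use $e(r)\le\theta^{-1}e(r')$ for $\theta r'\le r\le r'$. The result is
\begin{align}\label{decay}
e(r)\le C_2\varpi(r)\qquad\text{for }r\le r_0,
\end{align}
with $C_2$ universal.

\medskip
\textbf{Step 2: the tangent plane.} We show that $u$ is differentiable at $x$ and that
\begin{align}\label{taylor}
\norm{u-\ell_x}_{L^\infty(\Omega_r(x))}\le c\,r\varpi(r)\qquad\text{for }r\le r_0.
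\end{align}
Fix $r$, write $\varpi=\varpi(r)$, and let $b$ be the slope of a minimizer at this radius. Put $C_3:=2(C_2+19)/\eta$.

\emph{Case 1: $|b|\ge C_3\varpi$.} Let $\mu:=|b|/2$ and $\nu:=\sigma(\mu)$. We have $\tau(r)<2\varpi\le\mu$ and $3\mu\le N$. By \eqref{tau}, $K(r)/\nu\le2\varpi$. Also $(G+|b|)W(r)\le17\varpi$. Thus, in Proposition~\ref{prop:flat},
\[
E+S\le(C_2+19)\varpi\le\eta\mu.
\]
So $u$ is differentiable at $x$, and \eqref{taylor} holds for this $r$.

\emph{Case 2: $|b|<C_3\varpi$.} By \eqref{decay},
\begin{align}\label{small}
\norm{u-u(x)}_{L^\infty(\Omega_r(x))}\le M'r,\qquad\text{where }M':=(2C_2+C_3+4c_*)\varpi.
\end{align}
If this case occurs for every $r$, then $u$ is differentiable at $x$ with $Du(x)=0$. Together with Case 1, this shows that $u$ is always differentiable at $x$.

We claim that $|u(y)-u(x)|\le c_*M'|y-x|$ in $\Omega_r(x)$. This is clear if $M'\ge M$. If $M'<M$, then $c_*M'\le N$, and we put $\nu:=\sigma(M'/c_*)\ge\sigma(2\varpi)$. By \eqref{tau},
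\[
K(r)/\nu+(G+M')W(r)\le4\varpi\le M'/c_*,
\]
so the claim follows from Proposition~\ref{prop:lip}. By \eqref{slope} at radii tending to zero, $|Du(x)|\le8c_*M'$. Combined with \eqref{small}, this gives \eqref{taylor}.

\medskip
\textbf{Step 3: conclusion.} Estimate \eqref{mod2} follows from \eqref{taylor}. Let $\alpha<\ab$, so that all points are admissible, and let $r:=|x-y|\le r_0/2$. On $\Omega_r(y)\subset\Omega_{2r}(x)$, \eqref{taylor} gives
\[
|\ell_x-\ell_y|\le cr(\varpi(2r)+\varpi(r))\le cr\varpi(r).
\]
Now \eqref{slope} yields \eqref{mod1}. If $r>r_0/2$, then \eqref{mod1} holds because $\varpi(r)\ge M/2$ and $|Du|\le8M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Ca}]
By Theorem~\ref{thm:lip}, there is $M\ge\max\{1,G,\Lip u\}$. If $i>-1$, we can take for $M$ the right side of \eqref{est}. We apply Theorem~\ref{thm:C1} and write $N:=cM\ge1$. Since $i\le s$, we have $\min\{t^i,t^s\}\ge N^i(t/N)^s$ for $0<t\le N$. Since $s\ge0$, it follows that
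\[
t\,\Phi_*([t,N])\ge\nu_0N^{1+i}(t/N)^{1+s}.
\]
Hence, by \eqref{Kp},
\[
\tau(r)\le cN\Big(\frac{\norm{f/\nu_0}_{L^{p,\infty}}}{N^{1+i}}\Big)^{\frac1{1+s}}r^{\frac{1-n/p}{1+s}},\qquad W(r)\le cr^\beta,
\]
where $c$ has the dependence stated in the theorem. For $\alpha$ as in \eqref{alpha}, we get $\tau(\rho)+MW(\rho)\le C\rho^\alpha$ for $\rho\le r_0\le1$. Therefore $\varpi(r)\le Cr^\alpha$, and $u\in C^{1,\alpha}(\Ob)$. If $i>-1$, the quotient in parentheses is at most $1$. Then $C\le cM$, which proves \eqref{est}.
\end{proof}

\begin{remark}\label{rmk:local}
The argument at a point $x$ uses only the balls $B_r(x)$ with $r\le r_0$. If these balls stay inside $\Omega$, one may take $G=0$ and $\omega=0$. Thus, under (H1)--(H3) and (H5), continuous solutions of the equation are in $C^1_{\rm loc}(\Omega)$, with no assumption at the boundary.
\end{remark}

\section{Degeneracy below a threshold}\label{threshold}

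We prove Theorem~\ref{thm:thr} by a blow-up argument. In this section $\alpha=\ab/2$. Let $H$ be $\R^n$ or an open half-space. A \emph{global solution} in $H$ is a Lipschitz function $v$ on $\overline H$ which is affine on $\partial H$ and which, for some $F\in\mathcal F$, solves $F(D^2v)=0$ in $H$ for all test functions with $|D\varphi|>t_0$ at the contact point. Proposition~\ref{prop:flat} and Remark~\ref{rmk:flat} do not use the boundedness of $\Omega$. So they apply to global solutions, with $\Omega=H$, $\Phi=\chi_{\{t>t_0\}}$, $f=0$, $\omega=0$ and any $r_0$.

Let $u$ be either a solution as in Theorem~\ref{thm:thr} or a global solution. Given $\gamma>0$, put $\eps:=\eta\gamma/8$. At each point $x\in\Omega$ where $u$ is differentiable, define
\[
\varrho(x):=\inf\big\{|y-x|:\ y\in\Ob\setminus\{x\},\ |u(y)-\ell_x(y)|\ge\eps|y-x|\big\}\in(0,\infty].
\]
When $|Du(x)|\ge t_0+\gamma$ and $r\le\min\{\varrho(x),r_0\}$, we shall use Proposition~\ref{prop:flat} with
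\begin{align}\label{param}
\ell=\ell_x,\qquad\mu=\gamma/2,\qquad\nu=\Phi_*([t_0+\gamma/2,\Lip u+\gamma]),\qquad E\le\eps=\eta\mu/4.
\end{align}
Here $S\to0$ as $r\to0$, uniformly in $x$, and $S=0$ for a global solution.

\begin{lemma}[Blow-up]\label{lem:blow}
Let $x_k\in\Omega$ be points of differentiability with $|Du(x_k)|\ge t_0+\gamma$, $Du(x_k)\to b$ and $r_k:=\varrho(x_k)<\infty$. Suppose that $u$ is a global solution or that $r_k\to0$. Then there is a non-affine global solution $v$ in some $H$ with $0\in\overline H$, such that $\Lip v\le\Lip u$ and $v$ is differentiable at $0$ with $Dv(0)=b$.
\end{lemma}

\begin{proof}
Extend $u$ to $\R^n$ with the same Lipschitz constant. Along a subsequence, the functions $u_k(y):=(u(x_k+r_ky)-u(x_k))/r_k$ converge locally uniformly to some $v$, and the operators $F_k:=r_kF(\cdot/r_k)$ converge to some $F_\infty\in\mathcal F$. We may also assume that $\dist(x_k,\partial\Omega)/r_k$ has a limit in $[0,\infty]$. If this limit is infinite, the domains $(\Omega-x_k)/r_k$ exhaust $H=\R^n$. If it is finite, (H4) at the nearest boundary points shows that a further subsequence of these domains converges to a half-space $H$ with $0\in\overline H$, and that $v$ is affine on $\partial H$.

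Let $v-\varphi$ have a strict local maximum at $y\in H$, with $|D\varphi(y)|>t_0$. Choose an open interval $I\Subset(t_0,\infty)$ containing $|D\varphi(y)|$, and $R>|y|$. Let $w_k$ be the corrector in $B_{Rr_k}(x_k)$ for $\nu=\Phi_*(I)$. Since $K(Rr_k)\to0$, the functions $\tilde w_k:=w_k(x_k+r_k\,\cdot)/r_k$ tend to zero in $C^1(\overline{B_R})$. Thus $u_k-\tilde w_k-\varphi$ has local maxima at points tending to $y$, and Lemma~\ref{lem:corr} gives $F_\infty(D^2\varphi(y))\ge0$. Minima are treated in the same way. So $v$ is a global solution.

By \eqref{param} and \eqref{rate} with $r=r_k$, we get $|v(y)-b\cdot y|\le c\eps|y|^{1+\alpha}$ in $H\cap B_1$. Hence $Dv(0)=b$. On the other hand, the infimum defining $r_k$ is attained. So there is $y\in\overline H$ with $|y|=1$ and $|v(y)-b\cdot y|\ge\eps$, and $v$ is not affine on $\overline H$.
\end{proof}

\begin{lemma}[Liouville property]\label{lem:Liou}
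A global solution $v$ with $L:=\Lip v>t_0$ is affine.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Suppose first that $v$ is differentiable at $0\in\overline H$, with $v(0)=0$ and $Dv(0)=Le$, $|e|=1$. Replacing $v$ by $-v$ if necessary, we may assume that $H+te\subset H$ for all $t>0$. The function $\psi(y):=v(y)-Le\cdot y$ has the following properties.
\begin{enumerate}[(a)]
\item It is nonincreasing in the direction $e$.
\item The strong maximum principle and Hopf's lemma hold for $\pm\psi$. Indeed, $\psi$ solves $F(D^2\psi)=0$ for test functions with $|D\varphi|<L-t_0$. The usual proofs use only arbitrarily small multiples of a radial barrier on an annulus, such as the one in Lemma~\ref{lem:equi}(ii).
\item If $\psi(te)=0$ for all $t>0$, then $\psi\ge0$ in $H$. Indeed, $v(y)\ge Lt-L|y-te|$, and the right side tends to $Le\cdot y$ as $t\to\infty$.
\end{enumerate}

Suppose that $0\in\partial H$. Since $\psi$ is affine on $\partial H$ and $D\psi(0)=0$, it vanishes on $\partial H$. If $e$ is parallel to $\partial H$, then $\psi\ge0$ by (c). If not, then $\psi\le0$ by (a). In both cases (b) and $D\psi(0)=0$ force $\psi\equiv0$.

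Suppose that $0\in H$. By Remark~\ref{rmk:flat} with $\mu=L-t_0$, the function $v$ is $C^1$ near $0$, with $|Dv|>t_0$. So it is a viscosity solution of $F(D^2v)=0$ there. Its difference quotients belong to a Pucci class with zero right-hand side \cite[Proposition 5.5]{CC}, and so does their uniform limit $\partial_ev$. Since $L-\partial_ev$ is nonnegative and vanishes at $0$, the Harnack inequality gives $\partial_ev=L$ in a ball $B_\rho$. As $|Dv|\le L$, this means that $\psi=0$ in $B_\rho$. By (a), $\psi\le0$ in the convex open set $\bigcup_{t\ge0}B_\rho(te)$, and by (b) it vanishes there. Now (c) gives $\psi\ge0$ in $H$, and (b) gives $\psi\equiv0$.

\medskip
\textbf{Step 2.} In general, since $H$ is convex, there are points $x_k\in H$ of differentiability with $Dv(x_k)\to b$ and $|b|=L$. Let $\gamma:=(L-t_0)/2$; we may assume that $|Dv(x_k)|\ge t_0+\gamma$. If all $\varrho(x_k)$ were finite, Lemma~\ref{lem:blow} would produce a global solution contradicting Step 1. Hence $\varrho(x_k)=\infty$ for some $k$. Letting $r\to\infty$ in \eqref{rate} at $x_k$ shows that $v$ is affine.
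\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thr}]
Let $\mathcal D$ be the set of points of $\Omega$ where $u$ is differentiable, and fix $\gamma>0$. By Lemmas~\ref{lem:blow} and \ref{lem:Liou}, $\varrho$ has a positive lower bound on $\mathcal D_\gamma:=\{x\in\mathcal D:|Du(x)|\ge t_0+\gamma\}$. Choose $r\le r_0$ below this bound, and so small that $S\le\eps$ for the parameters \eqref{param}. By Remark~\ref{rmk:flat},
\[
|Du(y)-Du(x)|\le\gamma\qquad\text{for }x\in\mathcal D_\gamma,\ y\in\Omega_{r/2}(x).
\]
The map $V(p):=(|p|-t_0)_+\,p/|p|$, with $V(0):=0$, is $1$-Lipschitz, and $|V(Du)|\le\gamma$ on $\mathcal D\setminus\mathcal D_\gamma$. Hence $|V(Du(x))-V(Du(y))|\le2\gamma$ for all $x,y\in\mathcal D$ with $|x-y|<r/2$. So $V(Du)$ is uniformly continuous on $\mathcal D$. This set has full measure in $\Omega$, and $V(Du)$ extends continuously to $\Ob$.
\end{proof}

\section{Existence of solutions}\label{existence}

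\begin{proof}[Proof of Theorem~\ref{thm:ex}]
For $0<\eps<1$, let $\Phi_\eps(x,t):=\Phi(x,\max\{t,\eps\})+\eps$, and let $f_\eps$ be the truncation of $f$ at the levels $\pm1/\eps$. Given $v\in C^1(\Ob)$, consider the problem
\[
F(D^2z)=\frac{f_\eps(x)}{\Phi_\eps(x,|Dv(x)|)}\ \text{ in }\Omega,\qquad z=g\ \text{ on }\partial\Omega.
\]
The right side is continuous in $\Omega$ and bounded by $\eps^{-2}$, and (H4) implies a uniform exterior cone condition. So this uniformly elliptic problem has a unique viscosity solution $z=:\mathcal Tv$; see \cite{CKLS,CIL}. By Lemma~\ref{lem:sup} and Theorems~\ref{thm:lip} and \ref{thm:C1}, applied with the weight $1$, the range of $\mathcal T$ is relatively compact in $C^1(\Ob)$. Stability and uniqueness then show that $\mathcal T$ is continuous. Schauder's theorem gives a fixed point $u_\eps$.

Since $u_\eps$ is $C^1$, every test function has gradient $Du_\eps$ at the contact point. Therefore
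\[
\Phi_\eps(x,|Du_\eps|)F(D^2u_\eps)=f_\eps
\]
holds in the viscosity sense for all $C^2$ test functions.

We have $|f_\eps|\le|f|$ and $\Phi_\eps\ge\Phi$ for $t\ge1$. Moreover, $M\Phi_*((M/2,2M))\to\infty$ as $M\to\infty$. So Lemma~\ref{lem:sup} and Theorem~\ref{thm:lip} bound $\norm{u_\eps}_{L^\infty}$ and $\Lip u_\eps$ independently of $\eps$. A subsequence converges uniformly to a Lipschitz function $u$ with $u=g$ on $\partial\Omega$. Finally, $f_\eps\to f$ locally uniformly in $\Omega$, and $\Phi_\eps\to\Phi$ locally uniformly in $\Omega\times(0,\infty)$. The latter convergence holds in $\Omega\times[0,\infty)$ if $\Phi$ is continuous there. Both assertions now follow from the stability of viscosity inequalities.
\end{proof}

\section{Sharpness}\label{examples}

In all the examples $F(D^2u)=\Delta u$, and the domain and the boundary data are smooth. In the first two, $u$ is $C^1$ and is a classical solution away from its only critical point. By Bony's maximum principle it is then a solution in the sense (L), with $m>n$.

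\begin{example}[The H\"older exponent]
Let $\Omega=B_1$, $\Phi=t^s$ and $u=|x|^{1+a}$ with $0<a<1$. Then $f=c|x|^{a(1+s)-1}$. This function lies in $L^{p,\infty}$ for $a=(1-n/p)/(1+s)$, and in $L^p$ for every larger $a$. Since $u\notin C^{1,\alpha}$ for $\alpha>a$, the last bound in \eqref{alpha} cannot be increased.
\end{example}

\begin{example}[The modulus of continuity]
Let $\Omega=B_1$ and $\Phi=\sigma(t)$, where $\sigma\in C^1((0,\infty))$ is positive and nondecreasing. Let $u=U(|x|)$, where $U'(r)\,\sigma(U'(r))=r$. Differentiation gives $0\le\sigma(U')U''\le1$, so $n-1\le f\le n$ and $K(r)\le nr$. The number $t=nU'(r)$ satisfies $t\sigma(t)\ge nr$. Hence
\[
|Du(x)-Du(0)|=U'(|x|)\ge\tau(|x|)/n,
\]
and the term $\tau$ in Theorem~\ref{thm:C1} has the optimal size for every such law. For instance, let $\sigma(t)=e^{-1/t}$, whose inverse is not Dini continuous. For bounded $f$ and smooth data the theorem gives the modulus $C/|\log r|$, and this modulus is attained.
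\end{example}

\begin{example}[The decay of $\Phi$ at infinity]
Let $n<p\le\infty$ and $\Phi=t^i$ with $i<-2+n/p$. Let $\Omega\subset\{x_n>0\}$ be a smooth bounded domain which coincides with the half-space near $0$. For $0<a<1$ put $u=x_n|x|^{a-1}$. Then $u\in C(\Ob)\cap C^\infty(\Omega)$, and its boundary values are smooth, since they vanish near $0$. We have $|Du|\ge\partial_nu\ge a|x|^{a-1}$ and $|\Delta u|\le C|x|^{a-2}$. Hence
\[
|f|\le C|x|^{-2-i+a(1+i)},
\]
and $f\in L^p(\Omega)$ for small $a$. But $u(te_n)=t^a$ is not Lipschitz. So the lower bound for $i$ in \eqref{power} is optimal. Taking $p$ close to $n$, we also see that the power $1/t$ in (H5) cannot be replaced by $t^i$ with any $i<-1$.
\end{example}

\begin{example}[A zero of $\Phi$ at a positive slope]\label{ex:zero}
Let $\Phi(t)=\exp(-(t-1)^{-2})$, with $\Phi(1)=0$, and let $\Omega=B_{1/4}$. Put
\[
u(x)=x_1\cos\phi(|x|)+x_2\sin\phi(|x|),\qquad\phi(r)=\log\log(1/r),\qquad u(0)=0.
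\]
For $r=|x|>0$ we have $\big||Du|-1\big|\le1/\log(1/r)$ and $|\Delta u|\le C/r$. So $f:=\Phi(|Du|)\Delta u$ satisfies $|f|\le Cr^{-1}\exp(-\log^2r)$, and it extends continuously to $0$. The function $u$ is not differentiable at $0$, because $\phi(r)\to\infty$. As $u$ is odd, a $C^2$ function touching it from one side at $0$ would make it differentiable there. So no test function exists at $0$, and $u$ is a Lipschitz viscosity solution which is not $C^1$. All assumptions of Theorem~\ref{thm:C1} hold except (H2), which fails only at $t=1$.
\end{example}

\end{document}
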